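\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\inter}{\operatorname{int}}

\title{Exotic Stein 4-manifolds by replacing 2-handles with a cork}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R55, Secondary 57R65}
\keywords{4-manifold; cork; Stein surface; adjunction inequality}

\begin{document}

\begin{abstract}
Akbulut and Yasui proved that every $4$-dimensional $2$-handlebody with $b_2\geq 1$ can be turned into arbitrarily many homeomorphic, pairwise non-diffeomorphic compact Stein manifolds with the same algebraic topology. We give a short proof of this theorem, including its assertions about embeddings. We replace $2$-handles by copies of one cork, and distinguish the results by counting the cohomology classes that satisfy an adjunction inequality. The proof uses no handle slides and computes no genera.
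\end{abstract}

\maketitle

\section{Introduction}

One would like to know how many smooth structures a topological $4$-manifold carries, and how many of them can be Stein. Corks are a natural tool for this question. Akbulut \cite{A} found the first cork, and Akbulut and Matveyev \cite{AM} showed that its effect can be detected by the adjunction inequality for Stein manifolds. Infinite exotic families of Stein manifolds with large $b_2$ were constructed by Akhmedov, Etnyre, Mark and Smith \cite{AEMS}, and exotic pairs for every $b_2\geq 1$ by Akbulut and Yasui \cite{AY1}.

Akbulut and Yasui then proved the following general result. A \emph{$2$-handlebody} is a compact oriented smooth $4$-manifold built from one $0$-handle and some $1$- and $2$-handles.

\begin{theorem}[{\cite[Theorem 1.1]{AY2}}]\label{th:main}
Given a $2$-handlebody $X$ with $b_2(X)\geq 1$ and an integer $n\geq 1$, there are $2$-handlebodies $X_0,\dots,X_n$ such that:
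\begin{enumerate}
\item Up to isomorphism, every $X_i$ has the same fundamental group, integral homology, integral homology of the boundary, and intersection form as $X$.
\item Any two of the $X_i$ are homeomorphic, and no two are diffeomorphic, whichever orientations are used.
\item $X_1,\dots,X_n$ admit Stein structures.
\item $X$ embeds in $X_0$. Consequently $X_0$ is not Stein if $X$ embeds in no simply connected minimal symplectic $4$-manifold with $b_2^+>1$.
\item Every $X_i$ embeds in $X$.
\end{enumerate}
\end{theorem}

The proof in \cite{AY2} uses two families of diagram operations, the $W^{\pm}(p)$-modifications. It obtains genus bounds by Kirby calculus, and embeddings by Kirby calculus and Gluck's theorem. It slides handles to exhibit a basis of $H_2$, chooses two lists of integers subject to a system of inequalities, and compares the genera of bases. Further inequalities are needed to exclude orientation-reversing diffeomorphisms. Yasui \cite{Y2} has recently reviewed this construction and used it in the study of genus functions.

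We keep the strategy of \cite{AY2}: insert many corks, twist some of them to raise Thurston--Bennequin numbers, and apply the adjunction inequality. Two changes make the proof short.

First, we define a modification as \emph{replacing a $2$-handle by the cork}, glued along one of two knots in its boundary. The embeddings in (4) and (5) then come from three visible disks. They are homotopy equivalences, so (1) follows as well.

Second, we \emph{count} the cohomology classes that satisfy an adjunction inequality. This number is finite and ignores orientation. Negative modifications do not change it, because the manifolds before and after embed in each other. Positive modifications make it arbitrarily large, because they leave room for zig-zags. Thus all the $2$-handles of $X$ can be treated alike, with no choice of basis and no distinction between $b_2=1$ and $b_2\geq 2$. The deep inputs are the same as in \cite{AY2}: Freedman's theorem, the Eliashberg--Gompf construction and the adjunction inequality.

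Several ideas are borrowed. The two knots and their properties go back to \cite{A,AM}. Our operations play the role of the $W^\pm(1)$-modifications of \cite{AY2}, where their effects were first established and where zig-zags are also varied to get several Stein structures. Our embedding argument is that of the classical trace embedding lemma; see Hayden and Piccirillo \cite{HP}. Our invariant is a variant of the number of Chern classes of Stein structures, which Yasui \cite[Remark 4.7]{Y1} considered and showed to be finite by the adjunction inequality. Its behavior under negative modifications is related to the invariance of genus functions in \cite{Y2}. Gompf \cite{G2} controls genera in open manifolds in a similar way, using Casson handles in place of $2$-handles.

Section~\ref{sec:cork} describes the cork, and Section~\ref{sec:stein} recalls the facts we need about Stein manifolds. The modifications are studied in Section~\ref{sec:mod}, and Theorem~\ref{th:main} is proved in Section~\ref{sec:exotic}. Homology has integer coefficients, embeddings are smooth, and corners are rounded without comment. A closed tubular neighborhood is denoted by $\nu$.

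\section{Corks}\label{sec:cork}

We need only Akbulut's cork \cite{A,AM}, and we verify the properties that we use. Figure~\ref{fig} shows a Legendrian front $b$ on three strands, passing over one $1$-handle. From left to right, the upper two strands end in a right cusp, which is clasped with a left cusp where they begin again; then the lower two strands cross once.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=.75]
\draw[dashed] (0,0.3) rectangle (7,4.1);
\draw[thick] (0,3) -- (1.4,3) to[out=0,in=180] (3.4,2.5)
  to[out=180,in=0] (1.4,2) -- (0,2);
\draw[thick] (7,3) -- (3.8,3) to[out=180,in=0] (1.8,2.5)
  to[out=0,in=180] (3.8,2) -- (4.6,2) to[out=0,in=180] (6.2,1) -- (7,1);
\draw[thick] (0,1) -- (4.6,1) to[out=0,in=180] (6.2,2) -- (7,2);
\draw (0,3.6) -- (7,3.6);
\draw (1,1.2) to[out=0,in=180] (1.7,1.6) to[out=0,in=180] (2.4,1.2)
  to[out=180,in=0] (1.7,0.7) to[out=180,in=0] (1,1.2);
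\node at (7.4,3.6) {$J_+$};
\node at (7.3,3) {$b$};
\node at (2.8,1.4) {$J_-$};
\end{tikzpicture}
\caption{The left and right edges are joined through a $1$-handle. At each crossing the strand of smaller slope is in front. The knot $J_+$ is a horizontal line above $b$, and $J_-$ is a standard Legendrian unknot linking $b$ once.}
\label{fig}
\end{figure}

\begin{definition}\label{def:cork}
Bend the rectangle into a planar annulus by joining its left and right edges, and let $a\subset S^3$ be the axis of the annulus. Let $W$ be the handlebody with dotted circle $a$ and a $0$-framed $2$-handle along $b$. The knots $J_+,J_-\subset\partial W$ are meridians of $a$ and $b$, respectively. We give both the $0$-framing.
\end{definition}

Since $b$ runs over the $1$-handle algebraically once, $W$ is contractible.

\begin{proposition}\label{prop:cork}
The following hold.
\begin{enumerate}
\item There is an orientation-preserving homeomorphism of $W$ whose restriction $\tau$ to $\partial W$ is a diffeomorphism taking the framed knot $J_+$ to the framed knot $J_-$.
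\item $J_-$ bounds a smooth disk in $W$.
\item For each sign, $W$ embeds in $S^4$ so that $J_\pm$ bounds a smooth disk in $S^4-\inter W$.
\end{enumerate}
The disks in \textup{(2)} and \textup{(3)} induce the given framings.
\end{proposition}

\begin{proof}
(1) Along $b$, the height in Figure~\ref{fig} falls from the top strand to the bottom strand and then rises again. So, after a small perturbation, the distance from the center of the annulus has one maximum and one minimum on $b$. The same is true on $a$. Thus $a\cup b$ is a two-bridge link. Its components are therefore unknotted, and an orientation-preserving diffeomorphism of $S^3$ exchanges them. (The three half-turns of the four-punctured bridge sphere extend over both rational tangles, and one of them takes a point of $a$ to a point of $b$.)

Since $\partial W$ is $0$-surgery on $a\cup b$, this symmetry induces a diffeomorphism $\tau$ of $\partial W$ exchanging the $0$-framed meridians. By Freedman's theorem \cite{F,B}, every diffeomorphism of the boundary of a compact contractible $4$-manifold extends to a homeomorphism of the manifold.

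(2) Take the cocore of the $2$-handle.

(3) Write $S^4=B_1\cup B_2$ as a union of two balls. Push spanning disks of the unknots $a$ and $b$ into $B_1$ and $B_2$, respectively, and call them $D_a$ and $D_b$. By the meaning of a dotted circle,
\[
W=\overline{B_1-\nu D_a}\ \cup\ \nu D_b\ \subset\ S^4 .
\]
The meridian $J_+$ bounds a normal disk of $D_a$, which lies outside $\inter W$.

For $J_-$ we use Mazur's observation \cite{M}. In $W\times[0,1]$ the $2$-handle is attached to a circle in $S^1\times S^3$ which is homotopic, hence isotopic, to $S^1\times\{\mathrm{pt}\}$. So the handles cancel, and the double $\partial(W\times[0,1])$ of $W$ is $S^4$. Take the cocore in the second copy of $W$.

Each of the three disks is a normal disk bounded by a meridian, so it induces the $0$-framing.
\end{proof}

We orient $J_+$ arbitrarily and orient $J_-$ as $\tau(J_+)$.

\section{Stein 4-manifolds}\label{sec:stein}

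We follow the conventions of \cite{G1} and \cite[Chapter 11]{GS}. A $2$-handlebody is \emph{Legendrian} if its $2$-handles are attached along an oriented Legendrian link in the standard contact $\#_m S^1\times S^2$. This can always be arranged by an isotopy of the link. For a framed Legendrian knot $K$ put
\[
t(K)=tb(K)-(\text{framing of }K).
\]
In a front, $tb$ is the writhe minus the number of right cusps. Adding a zig-zag preserves the smooth framed link and lowers $t(K)$ by one. It changes the rotation number $r(K)$ by $+1$ or $-1$, as we choose.

In Figure~\ref{fig}, the two strands at each of the three self-crossings of $b$ point in the same horizontal direction, so these crossings are positive. Hence
\begin{equation}\label{eq:t}
t(b)=3-1=2,\qquad t(J_+)=0,\qquad t(J_-)=-1 .
\end{equation}

\begin{theorem}[Eliashberg \cite{E}, Gompf \cite{G1}]\label{th:EG}
A Legendrian $2$-handlebody with $t(K)=1$ for every attaching circle $K$ admits a Stein structure. Its first Chern class is represented by the cocycle taking the value $r(K)$ on the handle attached along $K$.
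\end{theorem}

\begin{theorem}[\cite{LM,AM}; see {\cite[Theorem 11.4.7]{GS}}]\label{th:adj}
If $\Sigma$ is a closed connected oriented surface of genus $g\geq1$ embedded in a compact Stein $4$-manifold, then
\[
\Sigma\cdot\Sigma+|\langle c_1,[\Sigma]\rangle|\leq 2g-2 .
\]
\end{theorem}

The next result is needed only for the second sentence of Theorem~\ref{th:main}(4).

\begin{theorem}[Akbulut--Ozbagci \cite{AO}; cf.\ \cite{LM}]\label{th:close}
Any compact Stein $4$-manifold embeds in a closed symplectic $4$-manifold that is simply connected, is minimal, and has $b_2^+>1$.
\end{theorem}

To get this form from \cite{AO}, recall that the manifold is embedded there, away from a regular fiber, in a Lefschetz fibration over $S^2$ of genus $g\geq 2$ with non-separating vanishing cycles. Take the fiber sum with two copies of the fibration given by the relation for a chain of $2g$ curves. The new vanishing cycles kill $\pi_1$, and the sum is minimal by \cite{U}. The rim tori between the two copies span an isotropic subspace of rank $2g$, so $b_2^+\geq 2g$.

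\section{$W^+$- and $W^-$-modifications}\label{sec:mod}

\begin{definition}\label{def:mod}
Let $K$ be the framed attaching circle of a $2$-handle of a $2$-handlebody $X$, and let $Z$ be the handlebody obtained by omitting this handle. The \emph{$W^\pm$-modification} of $X$ at $K$ is
\[
X^\pm=Z\cup_{\nu K=\nu J_\pm}W ,
\]
where the identification of the solid tori matches the framings and reverses the cores.
\end{definition}

This gluing amounts to attaching $(S^1\times[0,1])\times D^2$ to $Z\sqcup W$ along its two ends. Relative to its boundary, the annulus $S^1\times[0,1]$ consists of one $1$-cell and one $2$-cell. The first thickens to a $1$-handle joining $Z$ to $W$. The second thickens to a $2$-handle along $K\#J_\pm$, with the sum of the framings. Thus
\begin{equation}\label{eq:sum}
X^\pm=(Z\,\natural\, W)\cup(\text{a $2$-handle along }K\#J_\pm).
\end{equation}
So $X^\pm$ is again a $2$-handlebody, and we can modify it again at $K\#J_\pm$. We call the $2$-handle of $W$ \emph{auxiliary}.

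\begin{definition}
For $2$-handlebodies $M$ and $N$, write $M\preceq N$ if there is an orientation-preserving embedding $M\to N$ which is a homotopy equivalence. This relation is transitive.
\end{definition}

\begin{lemma}\label{lem:top}
If $M\preceq N$, then $M$ and $N$ have isomorphic fundamental groups, homology groups, intersection forms, and boundary homology groups.
\end{lemma}

\begin{proof}
Only the last claim needs proof. Push $M$ into $\inter N$ and let $V=N-\inter M$. Excision gives $H_*(V,\partial M)=0$, and duality then gives $H_*(V,\partial N)=0$. Hence $H_*(\partial M)\cong H_*(V)\cong H_*(\partial N)$.
\end{proof}

\begin{proposition}\label{prop:embed}
$X^+\preceq X$ and $X^-\preceq X\preceq X^-$.
\end{proposition}

\begin{proof}
Let $D\subset S^4-\inter W$ be the disk bounded by $J_\pm$ in Proposition~\ref{prop:cork}(3). Take a tubular neighborhood $D\times D^2$ which meets $W$ exactly in $\partial D\times D^2=\nu J_\pm$. The closure $B$ of $S^4-(D\times D^2)$ is a $4$-ball containing $W$. In $\partial B=\partial(D\times D^2)$, the knot $J_\pm=\partial D\times\{0\}$ is a $0$-framed unknot. In other words, $B$ is an ordinary $2$-handle with attaching region $\nu J_\pm$. Therefore
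\[
X^\pm=Z\cup W\ \subset\ Z\cup B\cong X .
\]

Similarly, a tubular neighborhood $B'\subset W$ of the disk in Proposition~\ref{prop:cork}(2) is an ordinary $2$-handle with attaching region $\nu J_-$. Therefore
\[
X\cong Z\cup B'\ \subset\ Z\cup W=X^- .
\]

Each of these inclusions is the identity on $Z$ and maps one contractible piece into another, both glued to $Z$ along $\nu K$. So each is a homotopy equivalence.
\end{proof}

\begin{proposition}\label{prop:tb}
If $X$ is Legendrian, then $X^\pm$ can be made Legendrian so that
\[
t(K\#J_+)=t(K)+1,\qquad t(K\#J_-)=t(K),
\]
the auxiliary handle has $t=2$, and $t$ is unchanged on the other $2$-handles.
\end{proposition}

\begin{proof}
In \eqref{eq:sum}, form the Legendrian connected sum of the attaching link of $X$ with $b\cup J_\pm$, along $K$ and $J_\pm$ (see \cite{EH}). In fronts, after a Legendrian isotopy, this removes a right cusp of one knot and a facing left cusp of the other and joins the ends. Writhes and framings add, and one right cusp is lost. Hence $t(K\#J_\pm)=t(K)+t(J_\pm)+1$. Now use \eqref{eq:t}.
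\end{proof}

\section{Exotic Stein 4-manifolds}\label{sec:exotic}

\subsection{Construction}
Let $X$ be a $2$-handlebody with $b_2(X)\geq1$. Make it Legendrian, with attaching circles $K_1,\dots,K_l$. Fix $d\geq0$ such that $t(K_j)\geq 1-d$ for all $j$.

\begin{definition}
For $p,q\geq0$, let $X(p,q)$ be the result of performing, at every $K_j$, first $p$ $W^+$-modifications and then $q$ $W^-$-modifications. Auxiliary handles are never modified. We still write $K_j$ for the modified circles.
\end{definition}

By \eqref{eq:sum}, $X(p,q)$ is built as follows. Take the boundary sum of the $0$- and $1$-handles of $X$ with $l(p+q)$ copies of $W$. Then attach a $2$-handle along each original $K_j$ summed with $p$ copies of $J_+$ and $q$ copies of $J_-$, each lying in its own copy of $W$.

\begin{lemma}\label{lem:family}
The following hold.
\begin{enumerate}
\item The homeomorphism type of $X(p,q)$ depends only on $p+q$.
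\item $X(p,q)\preceq X(p,0)\preceq X(p,q)$, and $X(p,0)\preceq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the description above, changing $J_+$ to $J_-$ in one copy of $W$ amounts to regluing that copy by $\tau$. By Proposition~\ref{prop:cork}(1), this preserves the homeomorphism type, which proves (1). Repeated use of Proposition~\ref{prop:embed} gives (2).
\end{proof}

\subsection{Detecting smooth structures}

\begin{definition}
For a $2$-handlebody $M$, let $\A(M)$ be the set of homomorphisms $c\colon H_2(M)\to\Z$ such that
\[
|c([\Sigma])|\leq 2g(\Sigma)+|\Sigma\cdot\Sigma|
\]
for every closed connected oriented surface $\Sigma$ embedded in $M$.
\end{definition}

The cardinality $|\A(M)|$ is a diffeomorphism invariant which does not depend on the orientation of $M$.

\begin{lemma}\label{lem:count}
The following hold.
\begin{enumerate}
\item $\A(M)$ is finite.
\item If $M\preceq N$, then $|\A(N)|\leq|\A(M)|$.
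\item The first Chern class of any Stein structure on $M$ defines an element of $\A(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent finitely many generators of $H_2(M)$ by connected embedded surfaces. An element of $\A(M)$ is determined by its values on them, and these values are bounded.

(2) A surface in $M$ is also a surface in $N$, with the same genus and self-intersection. So restriction along $H_2(M)\cong H_2(N)$ injects $\A(N)$ into $\A(M)$.

(3) Add a trivial handle to $\Sigma$ and apply Theorem~\ref{th:adj}. This gives $|\langle c_1,[\Sigma]\rangle|\leq 2g(\Sigma)-\Sigma\cdot\Sigma$.
\end{proof}

\begin{proposition}\label{prop:large}
If $p\geq d$, then $X(p,q)$ admits a Stein structure and $|\A(X(p,q))|>p-d$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:tb}, $X(p,q)$ is Legendrian with $t(K_j)\geq 1+p-d$ for all $j$, and with $t=2$ on the auxiliary handles. Add zig-zags until $t=1$ on every handle. By Theorem~\ref{th:EG}, each way of doing this gives a Stein structure on $X(p,q)$.

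Since $H_2(X(p,q))\cong H_2(X)\neq0$, the handle chain complex has a nonzero $2$-cycle $z$. The boundaries of the auxiliary handles are, up to sign, distinct $1$-handles, so they are linearly independent. Hence $z$ has a nonzero coefficient on some $K_j$.

This $K_j$ receives at least $p-d$ zig-zags. Varying their directions, while fixing those on the other handles, gives at least $p-d+1$ values of $r(K_j)$. By Theorem~\ref{th:EG}, these give equally many values of $\langle c_1,z\rangle$. The claim follows from Lemma~\ref{lem:count}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:family}(2) and \ref{lem:count}(2), the number
\[
f(p)=|\A(X(p,q))|
\]
does not depend on $q$. It is finite by Lemma~\ref{lem:count}(1), and it tends to infinity with $p$ by Proposition~\ref{prop:large}. So we can choose $0=p_0<p_1<\dots<p_n$ with $p_1\geq d$ and $f(p_0)<f(p_1)<\dots<f(p_n)$. Put
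\[
X_i=X(p_i,\,p_n-p_i)\qquad(0\leq i\leq n).
\]

These manifolds are homeomorphic by Lemma~\ref{lem:family}(1), and the numbers $|\A(X_i)|=f(p_i)$ are distinct. This proves (2). Proposition~\ref{prop:large} gives (3). By Lemma~\ref{lem:family}(2) we have $X_i\preceq X$, which gives (5) and, with Lemma~\ref{lem:top}, also (1).

Finally, $X=X(0,0)\preceq X(0,p_n)=X_0$. If $X_0$ is Stein, Theorem~\ref{th:close} embeds $X_0$, and with it $X$, in a simply connected minimal symplectic $4$-manifold with $b_2^+>1$. This proves (4).
\end{proof}

\begin{remark}
The embeddings in (4) and (5) are homotopy equivalences. If $X$ is given with $t(K_j)\geq1$ for all $j$, we may take $d=0$, and then $X_0$ is Stein too. The longer construction of \cite{AY2} yields information beyond Theorem~\ref{th:main} which we have not pursued, such as explicit genus bounds and families in which each member arises by twisting a single copy of $W$.
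\end{remark}

\begin{thebibliography}{AEMS}

\bibitem[A]{A} S. Akbulut, \emph{A fake compact contractible $4$-manifold}, J. Differential Geom. \textbf{33} (1991), 335--356.

\bibitem[AM]{AM} S. Akbulut and R. Matveyev, \emph{Exotic structures and adjunction inequality}, Turkish J. Math. \textbf{21} (1997), 47--53.

\bibitem[AO]{AO} S. Akbulut and B. Ozbagci, \emph{On the topology of compact Stein surfaces}, Int. Math. Res. Not. 2002, no.~15, 769--782.

\bibitem[AY1]{AY1} S. Akbulut and K. Yasui, \emph{Small exotic Stein manifolds}, Comment. Math. Helv. \textbf{85} (2010), 705--721.

\bibitem[AY2]{AY2} S. Akbulut and K. Yasui, \emph{Cork twisting exotic Stein $4$-manifolds}, J. Differential Geom. \textbf{93} (2013), 1--36; arXiv:1102.3049.

\bibitem[AEMS]{AEMS} A. Akhmedov, J. Etnyre, T. Mark and I. Smith, \emph{A note on Stein fillings of contact manifolds}, Math. Res. Lett. \textbf{15} (2008), 1127--1132.

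\bibitem[B]{B} S. Boyer, \emph{Simply-connected $4$-manifolds with a given boundary}, Trans. Amer. Math. Soc. \textbf{298} (1986), 331--357.

\bibitem[E]{E} Y. Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.

\bibitem[EH]{EH} J. Etnyre and K. Honda, \emph{On connected sums and Legendrian knots}, Adv. Math. \textbf{179} (2003), 59--74.

\bibitem[F]{F} M. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[G1]{G1} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.

\bibitem[G2]{G2} R. Gompf, \emph{Minimal genera of open $4$-manifolds}, Geom. Topol. \textbf{21} (2017), 107--155.

\bibitem[GS]{GS} R. Gompf and A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

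\bibitem[HP]{HP} K. Hayden and L. Piccirillo, \emph{The trace embedding lemma and spinelessness}, arXiv:1912.13021.

\bibitem[LM]{LM} P. Lisca and G. Mati\'c, \emph{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. \textbf{129} (1997), 509--525.

\bibitem[M]{M} B. Mazur, \emph{A note on some contractible $4$-manifolds}, Ann. of Math. \textbf{73} (1961), 221--228.

\bibitem[U]{U} M. Usher, \emph{Minimality and symplectic sums}, Int. Math. Res. Not. 2006, Art. ID 49857.

\bibitem[Y1]{Y1} K. Yasui, \emph{Contact $5$-manifolds and smooth structures on Stein $4$-manifolds}, arXiv:1604.03460.

\bibitem[Y2]{Y2} K. Yasui, \emph{Corks, exotic $4$-manifolds and genus functions}, arXiv:2501.18584.

\end{thebibliography}

\end{document}
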